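\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}

\def\Gb{{\mathfrak b}}
\def\Gg{{\mathfrak g}}
\def\BC{{\mathbf C}}
\def\BF{{\mathbf F}}
\def\BQ{{\mathbf Q}}
\def\BZ{{\mathbf Z}}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\CO{{\mathcal O}}
\def\DD{{\mathcal D}}
\def\tDDf{{\widetilde\DD}^f}
\def\tU{{\widetilde U}^-}
\def\tGamma{{\breve\Gamma}}
\def\Uac{\triangleleft}
\def\rac{\mathbin{\blacktriangleleft}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
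\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Comparing $D$-modules on a quantized flag manifold]
{An elementary comparison of $D$-modules\\ on a quantized flag manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanisaki proved that the $\Proj$-construction and the equivariant
construction of Backelin and Kremnizer give equivalent categories of
$D$-modules on a quantized flag manifold.
We give a short proof from textbook facts on quantum groups.
An explicit filtration exhibits the quantized coordinate algebra as a directed
union of free modules over the homogeneous coordinate algebra.
This yields the comparison of $\CO$-modules without cohomology, and
a transfer bimodule carries it over to $D$-modules.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $\CB=B\backslash G$ be the flag manifold of a connected, simply-connected
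complex simple algebraic group $G$, and let $N$ be the unipotent radical of the
Borel subgroup $B$.
To extend the localization theorem of Beilinson and Bernstein \cite{BB} to
quantum groups, one needs a category of $D$-modules on the quantized flag
manifold $\CB_q$. Two constructions are available.

Lunts and Rosenberg \cite{LR} work with graded modules, modulo torsion, over
the quantized homogeneous coordinate algebra $A=O(N_q\backslash G_q)$ and over
a ring of differential operators on $A$.
Using smaller rings of operators, Tanisaki \cite{T0}, \cite{T} introduced
variants of their category, among them $\Mod(\tDDf_{\CB_q})$ and its twisted
versions $\Mod(\DD^f_{\CB_q,\lambda})$ for integral weights $\lambda$.
Backelin and Kremnizer \cite{BK} work instead with $B_q$-equivariant modules on
$G_q$. This leads to categories $\Mod(\DD_{G_q},B_q)$ and
$\Mod(\DD_{G_q},B_q,\lambda)$.

\subsection{}
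For $\CO$-modules the two constructions were compared in \cite{BK}.
That argument combines the criterion of Artin and Zhang \cite{AZ}, the
noetherian property of $O(G_q)$, and the vanishing theorems of Andersen, Polo
and Wen \cite{APW}.
For $D$-modules an equivalence is asserted in the introduction of \cite{BK}.
The precise statements
\begin{equation}\label{eq:intro}
\begin{aligned}
\Mod(\tDDf_{\CB_q})&\cong\Mod(\DD_{G_q},B_q),\\
\Mod(\DD^f_{\CB_q,\lambda})&\cong\Mod(\DD_{G_q},B_q,\lambda)
\end{aligned}
\end{equation}
form the main theorem of \cite{T}, which contains the only proof known to us.
It starts from the comparison of $\CO$-modules, and rewrites each side in terms
of a graded algebra of global sections. On the $\Proj$ side this uses Ore
localizations and patching.
The two algebras are then identified by means of two auxiliary algebras and the
theory of $G_q$-equivariant $\CO$-modules.

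\subsection{}
Our purpose is to prove \eqref{eq:intro} without any of these tools, and
without assuming the comparison of $\CO$-modules. There are two steps.

First, let $M$ be a $B_q$-equivariant $O(G_q)$-module.
For a dominant weight $\lambda$ let $F_\lambda M$ be the joint kernel of the
operators $f_i^{(\lambda,\alpha_i^\vee)+1}$.
One application of the Leibniz rule gives
\begin{equation}\label{eq:intro2}
F_\lambda M=b_1M^{N_q}\oplus\dots\oplus b_nM^{N_q}\cong(M^{N_q})^{\oplus n},
\end{equation}
where $b_1,\dots,b_n$ are matrix coefficients depending only on $\lambda$.
Everything we need about $\CO$-modules follows by letting $\lambda$ grow.

Second, we restrict the differential operators on $G_q$ to $A$.
They form a space $T$ of linear maps $A\to O(G_q)$, on which the two rings of
differential operators act by composition, one on each side.
By the first step, tensoring with $T$ is just $O(G_q)\otimes_A(\bullet)$, and
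it gives \eqref{eq:intro}.

\subsection{}
We indicate where the ingredients come from.
The proof of \eqref{eq:intro2} combines the tensor identity, also used in
\cite{BK}, with the description of homomorphisms out of an irreducible module
that goes back to Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}.
For $M=O(G_q)$ it is a form of the known triangular decomposition of $O(G_q)$
(see \cite[9.2]{Jo}, and dually \cite[23.3]{Lu}).
The bimodule $T$ imitates the transfer bimodule of ordinary $D$-module theory.
As a left module it is the module $\overline E_R$ of \cite{T}, whose twisted
version appears in \cite{BK}.
Lemmas \ref{lem:gen} and \ref{lem:sep} and the formulas \eqref{eq:LR} and
\eqref{eq:RL} are elementary facts that also occur in \cite{T}; we include
their proofs.
The results used without proof are (F1)--(F4) in Section \ref{sec:QG}.

\subsection{}
For a ring $R$, the element of the opposite ring $R^{\rm op}$ corresponding to
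$r\in R$ is written $r^\circ$.
If $R$ is graded by an abelian group $\Lambda$, then $\Mod_\Lambda(R)$ stands
for graded left $R$-modules, $\Hom_R^{\rm gr}$ for degree-preserving
homomorphisms, and $M[\mu](\nu)=M(\mu+\nu)$.
Coproducts are written $\Delta(x)=\sum x_{(0)}\otimes x_{(1)}$.

The canonical functor to a quotient category is always denoted by $\varpi$.
We will use the following observation of Gabriel \cite[Ch.~III]{Ga}.

\begin{lemma}\label{lem:formal}
Let $L:\CA\to\CC$ be an exact functor of abelian categories, and let $\Ker L$
be the full subcategory of objects sent to zero.
If $L$ has a right adjoint $R$ and the counit $LR\to\Id$ is an isomorphism,
then $L$ induces an equivalence $\overline L:\CA/\Ker L\to\CC$ with inverse
$\varpi R$.
\end{lemma}
\begin{proof}
We have $\overline L\varpi R=LR\cong\Id$.
By the triangle identity, $L$ sends the unit $K\to RLK$ to an isomorphism.
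Since $L$ is exact, the kernel and cokernel of the unit lie in $\Ker L$.
Thus $\varpi\cong\varpi R\overline L\varpi$, and so
$\Id\cong\varpi R\overline L$.
\end{proof}

\section{Quantum groups}\label{sec:QG}
\subsection{}
We follow the conventions of \cite{T}, with shorter notation.
Let $\Gg$ be the Lie algebra of $G$, with simple roots $\alpha_i$ ($i\in I$),
weight lattice $\Lambda$ and set of dominant weights $\Lambda^+$.
The invariant form is normalized so that short roots have square length $2$.
Put $\lambda_i=(\lambda,\alpha_i^\vee)$ for $\lambda\in\Lambda$, and let $\rho$
be the weight with all $\rho_i=1$.
The phrase ``for $\lambda\gg0$'' means ``whenever all $\lambda_i$ exceed some
bound''.

The ground field is $\BF=\BQ(q^{1/n_0})$, where $n_0$ is a positive integer
with $n_0(\Lambda,\Lambda)\subset\BZ$.
Let $U=U_q(\Gg)$ be the quantized enveloping algebra with generators $k_\nu$
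($\nu\in\Lambda$) and $e_i,f_i$ ($i\in I$).
Setting $k_i=k_{\alpha_i}$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$, we have
\begin{gather*}
k_\nu e_ik_{-\nu}=q^{(\nu,\alpha_i)}e_i,\qquad
k_\nu f_ik_{-\nu}=q^{-(\nu,\alpha_i)}f_i,\qquad
\Delta(k_\nu)=k_\nu\otimes k_\nu,\\
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i.
\end{gather*}
The elements $y_i=f_ik_i=-S(f_i)$ satisfy
\begin{equation}\label{eq:y}
\Delta(y_i)=y_i\otimes1+k_i\otimes y_i,\qquad S^{-1}(y_i)=-y_ik_i^{-1}.
\end{equation}
Let $U^0$, $U^+$, $U^-$, $\tU$ be the subalgebras generated by the $k_\nu$, the
$e_i$, the $f_i$, the $y_i$ respectively, and put $U_q(\Gb)=U^0U^-=U^0\tU$.
Recall the triangular decomposition \cite[Ch.~4]{Jan}:
\begin{itemize}
\item[(F1)] Multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective.
\end{itemize}

\subsection{}
For $\mu\in\Lambda$ let $\chi_\mu$ be the character
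$k_\nu\mapsto q^{(\mu,\nu)}$ of $U^0$.
A vector in a left or right module has weight $\mu$ if $U^0$ acts on it by
$\chi_\mu$.
In a right module, $f_i$ and $y_i$ raise weights by $\alpha_i$.
A module over $U$ or $U_q(\Gb)$ is called integrable if it is locally finite
and spanned by weight vectors.
We need the following fact (see \cite[Ch.~5]{Jan}).
\begin{itemize}
\item[(F2)] For $\lambda\in\Lambda^+$ the irreducible left $U$-module
$V(\lambda)$ of highest weight $\lambda$ is finite-dimensional, and its highest
weight vector has annihilator $\sum_iU^-f_i^{\lambda_i+1}$ in $U^-$.
\end{itemize}

We use it in two right-handed forms.
The anti-automorphism $(e_i,f_i,k_\nu)\mapsto(f_i,e_i,k_\nu)$ turns
$V(\lambda)$ into a right module isomorphic to the dual space $V^*(\lambda)$.
Hence a non-zero vector $\xi_\lambda\in V^*(\lambda)$ of weight $\lambda$
satisfies
\begin{equation}\label{eq:xi}
\{x\in U^+\mid \xi_\lambda x=0\}=\sum_ie_i^{\lambda_i+1}U^+.
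\end{equation}
The anti-automorphism $(e_i,f_i,k_\nu)\mapsto(e_i,f_i,k_{-\nu})$ turns
$V(\lambda)$ into an irreducible right module $W(\lambda)$ with a lowest weight
vector $w$ of weight $-\lambda$. The map $y\mapsto wy$ gives
\begin{equation}\label{eq:W}
\tU\Big/\sum_iy_i^{\lambda_i+1}\tU\cong W(\lambda).
\end{equation}
Indeed, (F2) gives this with $U^-,f_i$ in place of $\tU,y_i$, and
$y_{i_1}\cdots y_{i_r}$ is a non-zero scalar multiple of
$k_{i_1}\cdots k_{i_r}f_{i_1}\cdots f_{i_r}$.

\subsection{}
Put $\ad(x)(u)=\sum x_{(0)}uS(x_{(1)})$, and let $U^f$ be the set of $u\in U$
with $\dim\ad(U)(u)<\infty$. It is an $\ad(U)$-stable subalgebra.
By Joseph and Letzter \cite{JL} (see also \cite[7.1]{Jo}) we have:
\begin{itemize}
\item[(F4)] $k_{-2\rho}\in U^f$.
\end{itemize}
The sign depends on conventions. For ours it is determined by
$\ad(e_i)^2(k_{-2\rho})=\ad(f_i)^2(k_{-2\rho})=0$.

\begin{lemma}\label{lem:gen}
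We have $U=U^0U^f$.
\end{lemma}
\begin{proof}
Conjugation by $k_\nu$ preserves $U^f$, so $U^0U^f$ is a subalgebra.
It contains $U^0$ and the elements
\[
\ad(e_i)(k_{-2\rho})=(1-q_i^{-2})e_ik_{-2\rho},\qquad
\ad(f_i)(k_{-2\rho})=(1-q_i^{2})f_ik_ik_{-2\rho},
\]
and hence all the generators of $U$.
\end{proof}

\subsection{}
Let $O=O(G_q)\subset U^*$ be the Hopf algebra of matrix coefficients of
finite-dimensional integrable $U$-modules. Its antipode is bijective.
It is a $U$-bimodule by
$\langle u\cdot\varphi\cdot u',x\rangle=\langle\varphi,u'xu\rangle$, and we
grade it by the weights of the right action.
Complete reducibility gives the Peter--Weyl decomposition (see \cite{Jo}):
\begin{itemize}
\item[(F3)] Taking matrix coefficients gives an isomorphism of $U$-bimodules
$\bigoplus_{\lambda\in\Lambda^+}V(\lambda)\otimes V^*(\lambda)\cong O$.
\end{itemize}
The homogeneous coordinate algebra of $\CB_q$ is the graded subalgebra
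\[
A=\{\varphi\in O\mid\varphi\cdot y_i=0\ \ (i\in I)\}.
\]
It is stable under the left action of $U$, and $\Delta(A)\subset A\otimes O$.
By (F3) we have $A=\bigoplus_{\lambda\in\Lambda^+}A(\lambda)$, where
$A(\lambda)\cong V(\lambda)$ consists of the functions
$x\mapsto\langle\xi_\lambda x,v\rangle$ with $v\in V(\lambda)$.

The next argument is taken from the proof of \cite[Proposition 9.6]{T}.

\begin{lemma}\label{lem:sep}
If $x\in U$ and $\langle A,x\rangle=0$, then $x\in\sum_iy_iU$.
\end{lemma}
\begin{proof}
The subspace $\sum_iy_iU=\sum_if_iU$ is orthogonal to $A$, and by (F1) it has
$U^0U^+$ as a complement.
So we may assume $x=\sum_rh_rx_r$ with $h_r\in U^0$ and with linearly
independent $x_r\in U^+$. For every $\lambda\in\Lambda^+$ we have
\[
0=\xi_\lambda x=\sum_r\chi_\lambda(h_r)\,\xi_\lambda x_r.
\]
For $\lambda\gg0$ the span of the $x_r$ meets \eqref{eq:xi} only in zero, for
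reasons of weight, and so $\chi_\lambda(h_r)=0$.
The characters $\lambda\mapsto q^{(\lambda,\nu)}$ ($\nu\in\Lambda$) of the
monoid $\Lambda^+$ are distinct, hence linearly independent on any translate of
$\Lambda^+$. Therefore all $h_r$ vanish.
\end{proof}

\section{Comparison of $\CO$-modules}
\subsection{}
A module $K\in\Mod_\Lambda(A)$ is called torsion if each $v\in K$ satisfies
$A(\lambda)v=0$ for $\lambda\gg0$.
In any category of graded modules over a ring containing $A$, we write $\Tor$
for the full subcategory of modules that are torsion over $A$.
In the $\Proj$ picture one sets $\Mod(\CO_{\CB_q})=\Mod_\Lambda(A)/\Tor$.

In the pull-back picture one considers the category $\Mod(\CO_{G_q},B_q)$ of
left $O$-modules $M$ with an integrable right action $\Uac$ of $U_q(\Gb)$ such
that
\[
(\varphi m)\Uac y=\sum(\varphi\cdot y_{(0)})(m\Uac y_{(1)})
\qquad(\varphi\in O,\ m\in M,\ y\in U_q(\Gb)).
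\]
(An integrable right $U_q(\Gb)$-action is the same thing as a left
$O(B_q)$-coaction.) By \eqref{eq:y} we have the Leibniz rule
\begin{equation}\label{eq:Leib}
(\varphi m)\Uac y_i=(\varphi\cdot y_i)m+(\varphi\cdot k_i)(m\Uac y_i).
\end{equation}
We grade $M$ by weights, and set
\[
F_\lambda M=\{m\in M\mid m\Uac y_i^{\lambda_i+1}=0\ \ (i\in I)\}
\quad(\lambda\in\Lambda^+),
\qquad M^{N_q}=F_0M.
\]
By integrability the $y_i$ act locally nilpotently, so $M$ is the directed
union of the subspaces $F_\lambda M$.
By \eqref{eq:Leib}, $M^{N_q}$ is a graded left $A$-module.
The algebra $O$ is itself an object, with $O^{N_q}=A$, and \eqref{eq:Leib}
shows that $F_\lambda O$ is a right $A$-submodule of $O$.

\subsection{}
Fix $\lambda\in\Lambda^+$.
Choose a basis $w_1=w,w_2,\dots,w_n$ of $W(\lambda)$ consisting of weight
vectors, and let $\mu_r$ be the weight of $w_r$. Define $c_{rs}\in O$ by
\[
w_rx=\sum_s\langle c_{rs},x\rangle w_s\qquad(x\in U).
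\]
Then $\Delta(c_{rs})=\sum_tc_{rt}\otimes c_{ts}$.
Hence the matrix $(c_{rs})$ is invertible, with inverse $(S(c_{rs}))$, and
\begin{equation}\label{eq:c}
c_{rs}\cdot x=\sum_t\langle c_{rt},x\rangle c_{ts}\qquad(x\in U).
\end{equation}
We set $b_s=c_{1s}$ and $a_s=S(c_{s1})$, so that
\begin{equation}\label{eq:one}
\sum_sb_sa_s=1.
\end{equation}

\begin{lemma}\label{lem:basis}
The elements $a_1,\dots,a_n$ form a basis of $A(\lambda)$.
\end{lemma}
\begin{proof}
For $x,u\in U$ the scalar $\langle a_s\cdot u,x\rangle$ is the
$w_1$-coordinate of $w_sS(x)S(u)$.
Since $w_1$ has the lowest weight $-\lambda$, we get $a_s\cdot y_i=0$ and
$a_s\cdot k_\nu=q^{(\lambda,\nu)}a_s$. Thus $a_s\in A(\lambda)$.
If $\sum_st_sa_s=0$ with $t_s\in\BF$, then the $w_1$-coordinate vanishes on the
submodule generated by $\sum_st_sw_s$. By irreducibility all $t_s$ are zero.
Finally, $n=\dim V(\lambda)=\dim A(\lambda)$.
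\end{proof}

\begin{proposition}\label{prop:key}
For any $M\in\Mod(\CO_{G_q},B_q)$ we have a bijection
\[
(M^{N_q})^{\oplus n}\to F_\lambda M
\qquad\Bigl((m_s)\mapsto\sum_sb_sm_s\Bigr).
\]
\end{proposition}
\begin{proof}
Since $(c_{rs})$ is invertible, the formula
\[
\theta(w_r)=\sum_sc_{rs}m_s
\]
sets up a bijection between tuples $(m_s)\in M^{\oplus n}$ and linear maps
$\theta:W(\lambda)\to M$. By \eqref{eq:Leib} and \eqref{eq:c},
\[
\theta(w_r)\Uac y_i-\theta(w_ry_i)
=q^{(\mu_r,\alpha_i)}\sum_sc_{rs}(m_s\Uac y_i).
\]
Using the invertibility again, we see that $\theta$ is $\tU$-linear if and only
if all $m_s$ lie in $M^{N_q}$.
By \eqref{eq:W}, the $\tU$-linear maps $\theta$ correspond bijectively to the
elements of $F_\lambda M$ under $\theta\mapsto\theta(w_1)=\sum_sb_sm_s$.
\end{proof}

\begin{remark}
For $G=SL_2$ and $q=1$ we have $O=\BC[a,b,c,d]/(ad-bc-1)$ and $A=\BC[a,b]$.
The space $F_lO$ consists of the polynomials of degree at most $l$ in $c,d$.
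Proposition \ref{prop:key} says that it has the $A$-basis
$c^l,c^{l-1}d,\dots,d^l$; terms of lower degree are absorbed by means of
$1=ad-bc$.
\end{remark}

\begin{corollary}\label{cor:O}
\begin{itemize}
\item[(i)] The right $A$-module $O$ is flat.
\item[(ii)] For $M\in\Mod(\CO_{G_q},B_q)$ the multiplication map
$O\otimes_AM^{N_q}\to M$ is bijective.
\item[(iii)] For $K\in\Mod_\Lambda(A)$ we have $O\otimes_AK=0$ if and only if
$K$ is torsion.
\end{itemize}
\end{corollary}
\begin{proof}
By Proposition \ref{prop:key} for $M=O$, the right $A$-module $F_\lambda O$ is
free with basis $b_1,\dots,b_n$.
Since $O=\varinjlim F_\lambda O$, we obtain (i).

For general $M$, Proposition \ref{prop:key} now says that multiplication
$F_\lambda O\otimes_AM^{N_q}\to F_\lambda M$ is bijective.
Passing to the limit gives (ii).

Let $v\in K$. The element $1\otimes v$ vanishes in
$O\otimes_AK=\varinjlim(F_\lambda O\otimes_AK)$ if and only if it vanishes in
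$F_\lambda O\otimes_AK$ for $\lambda\gg0$.
In $F_\lambda O\otimes_AK\cong K^{\oplus n}$ it equals $\sum_sb_s\otimes a_sv$
by \eqref{eq:one}.
By Lemma \ref{lem:basis} this is zero exactly when $A(\lambda)v=0$.
As the elements $1\otimes v$ generate the $O$-module $O\otimes_AK$, we obtain
(iii).
\end{proof}

\begin{remark}
Lemma \ref{lem:formal}, applied to the adjoint functors $O\otimes_A(\bullet)$
and $(\bullet)^{N_q}$, now gives the equivalence
$\Mod(\CO_{\CB_q})\cong\Mod(\CO_{G_q},B_q)$ of \cite{BK} over our field $\BF$.
\end{remark}

\section{$\DD$-modules in the two pictures}
\subsection{}
We recall the categories of \cite[Sections 7 and 8]{T}, beginning with the
$\Proj$ picture.
Let $D^f\subset\End_\BF(A)$ be the algebra generated by the operators
\[
\ell_a(\psi)=a\psi,\quad
\partial_u(\psi)=u\cdot\psi,\quad
\sigma_h(\psi)=\psi\cdot h
\qquad(a\in A,\ u\in U^f,\ h\in U^0).
\]
It is $\Lambda$-graded by the degree of operators, and it contains $A$ via
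$a\mapsto\ell_a$.
For $\lambda\in\Lambda$ let $\Mod_\Lambda(D^f,\lambda)$ be the full subcategory
of those $K\in\Mod_\Lambda(D^f)$ for which $\sigma_h$ acts on $K(\mu)$ by
$\chi_{\lambda+\mu}(h)$ for all $h$ and $\mu$. By definition,
\[
\Mod(\tDDf_{\CB_q})=\Mod_\Lambda(D^f)/\Tor,\qquad
\Mod(\DD^f_{\CB_q,\lambda})=\Mod_\Lambda(D^f,\lambda)/\Tor.
\]

\subsection{}
In the pull-back picture the ring of differential operators is the smash
product $E=O\otimes U^{\rm op}$ (denoted by $E_R$ in \cite{T}).
It contains $O$ and $U^{\rm op}$ as subalgebras, with
\begin{equation}\label{eq:E}
u^\circ\varphi=\sum(\varphi\cdot u_{(0)})u_{(1)}^\circ
\qquad(u\in U,\ \varphi\in O),
\end{equation}
and it acts on $O$ by $(\varphi u^\circ)(\psi)=\varphi\,(\psi\cdot u)$.
The formula
\[
P\rac u=\sum u_{(0)}^\circ P\,(S^{-1}u_{(1)})^\circ\qquad(P\in E,\ u\in U)
\]
defines a right action of $U$ on $E$, which extends the right action on $O$ by
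\eqref{eq:E}.
Its weights make $E$ a $\Lambda$-graded algebra, in which $e_i^\circ$,
$f_i^\circ$, $k_\nu^\circ$ have degrees $-\alpha_i$, $\alpha_i$, $0$.
The $E$-module $O$ is graded.

The category $\Mod(\DD_{G_q},B_q)$ consists of left $E$-modules $M$ with an
integrable right action $\Uac$ of $U_q(\Gb)$ such that, for all $m\in M$,
\begin{itemize}
\item[(A)] $(Pm)\Uac y=\sum(P\rac y_{(0)})(m\Uac y_{(1)})$
for $P\in E$, $y\in U_q(\Gb)$;
\item[(B)] $y^\circ m=m\Uac y$ for $y\in\tU$.
\end{itemize}
Morphisms respect both actions.
By (A), each object is also an object of $\Mod(\CO_{G_q},B_q)$.
For $\lambda\in\Lambda$ the full subcategory $\Mod(\DD_{G_q},B_q,\lambda)$ is
defined by the condition that $h^\circ$ acts on the weight space $M(\mu)$ of
$\Uac$ by $\chi_{\lambda+\mu}(h)$, for all $h\in U^0$ and $\mu\in\Lambda$.

\begin{lemma}\label{lem:graded}
Grading by the weights of $\Uac$ identifies $\Mod(\DD_{G_q},B_q)$ with the full
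subcategory of $\Mod_\Lambda(E)$ formed by the modules on which
$(\tU)^{\rm op}$ acts locally finitely.
\end{lemma}
\begin{proof}
By (F1), an integrable right $U_q(\Gb)$-action amounts to a $\Lambda$-grading
together with a locally finite right $\tU$-action in which $y_i$ has degree
$\alpha_i$. Condition (B) says that this $\tU$-action is the one coming from
$E$.

The elements $y$ satisfying (A) for all $P$ and $m$ form a subalgebra, so it
suffices to consider generators.
For the $k_\nu$, condition (A) says that $M$ is a graded $E$-module.
For the $y_i$ it follows from (B), because \eqref{eq:y} gives the identity
$y_i^\circ P=P\rac y_i+(P\rac k_i)y_i^\circ$ in $E$.
\end{proof}

\section{Comparison of $\DD$-modules}
\subsection{}
We now come to Tanisaki's theorem \cite[Theorem 9.1]{T}.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(i)] The functor $O\otimes_A(\bullet)$ induces an equivalence of abelian
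categories
\[
\Mod(\tDDf_{\CB_q})\cong\Mod(\DD_{G_q},B_q),
\]
with inverse $M\mapsto\varpi(M^{N_q})$.
\item[(ii)] For every $\lambda\in\Lambda$ it restricts to an equivalence of
full subcategories
\[
\Mod(\DD^f_{\CB_q,\lambda})\cong\Mod(\DD_{G_q},B_q,\lambda).
\]
\end{itemize}
\end{theorem}

The actions of $E$ on $O\otimes_AK$ and of $D^f$ on $M^{N_q}$ will both come
from the space
\[
T=\{P|_A\mid P\in E\}\subset\Hom_\BF(A,O).
\]
It is a left $E$-module, generated by the inclusion $\iota:A\to O$.
We regard $\End_\BF(A)$, and hence $D^f$, as a subspace of $\Hom_\BF(A,O)$.

\subsection{}
We first describe $T$ from the side of $E$.

\begin{lemma}\label{lem:left}
The kernel of the restriction map $E\to T$ is $\sum_iEy_i^\circ$.
\end{lemma}
\begin{proof}
Each $y_i^\circ$ kills $A$.
Conversely, suppose that $P=\sum_r\varphi_rx_r^\circ$ kills $A$, where the
$\varphi_r\in O$ are linearly independent.
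Let $a\in A$. Since $\Delta(a)\in A\otimes O$, we have
\[
0=\sum P(a_{(0)})S(a_{(1)})
=\sum_r\sum\varphi_r\langle a_{(0)},x_r\rangle a_{(1)}S(a_{(2)})
=\sum_r\langle a,x_r\rangle\varphi_r.
\]
Hence $\langle A,x_r\rangle=0$ for every $r$, and $x_r\in\sum_iy_iU$ by
Lemma \ref{lem:sep}.
\end{proof}

In particular $T$ is a graded $E$-module, the grading being by the degree of
operators. Next we describe it from the side of $D^f$.

\begin{lemma}\label{lem:right}
We have $D^f\subset T$, and the map
$O\otimes_AD^f\to T$ $(\varphi\otimes d\mapsto\varphi d)$ is bijective.
In particular, composition of operators makes $T$ a graded
$(E,D^f)$-bimodule.
\end{lemma}
\begin{proof}
Let $\{u_s\}$ be a basis of a finite-dimensional $\ad(U)$-submodule of $U^f$,
and write $\ad(x)(u_s)=\sum_r\langle\varphi_{rs},x\rangle u_r$ with
$\varphi_{rs}\in O$. For $x\in U$ we have
\[
xu_s=\sum\ad(x_{(0)})(u_s)\,x_{(1)}
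=\sum_r\sum\langle\varphi_{rs},x_{(0)}\rangle u_rx_{(1)}.
\]
Pairing with $\psi\in A$ gives
$u_s\cdot\psi=\sum_r\varphi_{rs}(\psi\cdot u_r)$, that is,
\begin{equation}\label{eq:LR}
\partial_{u_s}=\sum_r\varphi_{rs}u_r^\circ|_A.
\end{equation}
Since $\sum_sS^{-1}(\varphi_{st})\varphi_{rs}=\delta_{rt}$, it follows that
\begin{equation}\label{eq:RL}
u_t^\circ|_A=\sum_sS^{-1}(\varphi_{st})\,\partial_{u_s}.
\end{equation}

The intersection $T\cap\End_\BF(A)$ is a subalgebra of $\End_\BF(A)$.
It contains $\ell_a=a|_A$ and $\sigma_h=h^\circ|_A$, and by \eqref{eq:LR} it
contains $\partial_u$ for $u\in U^f$. Hence $D^f\subset T$.
On the other hand, \eqref{eq:RL} gives
$(hu)^\circ|_A=(u^\circ|_A)\sigma_h\in OD^f$ for $h\in U^0$ and $u\in U^f$.
By Lemma \ref{lem:gen} we conclude that $T=OD^f$.

For $d\in D^f$ we have $y_i^\circ d=0$, because $d(A)\subset A$.
Thus $y_i^\circ(\varphi d)=(\varphi\cdot y_i)d$ for $\varphi\in O$, and so
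$(\tU)^{\rm op}$ acts locally finitely on $T$.
By Lemma \ref{lem:graded}, $T$ is an object of $\Mod(\DD_{G_q},B_q)$, and $D^f$
is an $A$-submodule of $T^{N_q}$. Our map is the composite
\[
O\otimes_AD^f\to O\otimes_AT^{N_q}\to T,
\]
which is injective by Corollary \ref{cor:O} (i) and (ii).
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{thm:main}]
For $K\in\Mod_\Lambda(D^f)$ consider the graded $E$-module
\[
LK=T\otimes_{D^f}K\cong O\otimes_AK,
\]
where the isomorphism comes from Lemma \ref{lem:right}.
Since $y_i^\circ\iota=0$ and $k_\nu^\circ\iota=\iota\sigma_{k_\nu}$, the
relation \eqref{eq:E} gives
\begin{equation}\label{eq:act}
y_i^\circ(\varphi\otimes v)=(\varphi\cdot y_i)\otimes v,\qquad
k_\nu^\circ(\varphi\otimes v)=(\varphi\cdot k_\nu)\otimes\sigma_{k_\nu}v.
\end{equation}
By the first formula and Lemma \ref{lem:graded} we obtain a functor
\[
L:\Mod_\Lambda(D^f)\to\Mod(\DD_{G_q},B_q).
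\]
By Corollary \ref{cor:O} (i) and (iii), it is exact and $\Ker L=\Tor$.

By the tensor--hom adjunction, $L$ has the right adjoint
\[
RM=\bigoplus_{\mu\in\Lambda}\Hom_E^{\rm gr}(T,M[\mu]).
\]
By Lemma \ref{lem:left}, evaluation at $\iota$ identifies $RM$ with $M^{N_q}$.
Under this identification $d\in D^f$ acts on $m\in M^{N_q}$ by
\begin{equation}\label{eq:Dact}
dm=Pm\qquad\text{for any $P\in E$ with $P|_A=d$}.
\end{equation}
The counit $LRM\to M$ is the multiplication map $O\otimes_AM^{N_q}\to M$, which
is bijective by Corollary \ref{cor:O} (ii).
Lemma \ref{lem:formal} now proves (i).

By the second formula in \eqref{eq:act}, $L$ sends $\Mod_\Lambda(D^f,\lambda)$
into $\Mod(\DD_{G_q},B_q,\lambda)$.
By \eqref{eq:Dact}, $\sigma_h$ acts on $M^{N_q}$ as $h^\circ$, so $R$ sends
$\Mod(\DD_{G_q},B_q,\lambda)$ into $\Mod_\Lambda(D^f,\lambda)$.
Both subcategories are full and closed under subobjects, quotients and direct
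sums. Hence Lemma \ref{lem:formal} applies to the restricted adjunction, and
gives the equivalence in (ii).
It is compatible with (i) by construction. In particular, the natural functor
$\Mod(\DD^f_{\CB_q,\lambda})\to\Mod(\tDDf_{\CB_q})$ is fully faithful.
\end{proof}

\subsection{}
Let $\tGamma:\Mod(\tDDf_{\CB_q})\to\Mod_\Lambda(D^f)$ be the right adjoint of
$\varpi$. The global section functor is $\Gamma=\tGamma(\bullet)(0)$ in the
$\Proj$ picture, and $(\bullet)^{B_q}=(\bullet)^{N_q}(0)$ in the pull-back
picture.
Since $\varpi$ corresponds to $L$, the uniqueness of adjoints gives the
following.

\begin{corollary}
Under the equivalences of Theorem \ref{thm:main}, $\tGamma$ corresponds to
$(\bullet)^{N_q}$, and $\Gamma$ corresponds to $(\bullet)^{B_q}$.
The resulting action of $U^f$ on $M^{B_q}$ is given by the elements
$\sum_r\varphi_{rs}u_r^\circ\in E$ of \eqref{eq:LR}.
\end{corollary}

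This is the compatibility used in \cite[Section 10]{T} to pass between the two
forms of the Beilinson--Bernstein correspondence.

\begin{remark}
The equivalence commutes with shifts and sends $\varpi D^f$ to $T$.
It therefore identifies the graded endomorphism algebras of these two objects.
This gives the algebra isomorphism $\tGamma(\varpi D^f)\cong T^{N_q}$ of
\cite[Proposition 9.2]{T}, from which the theorem is deduced there.
\end{remark}

\end{document}
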